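\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hx}{\hat{\xi}}

\title{Noise Reinforced Lévy Processes as Series of Lévy Processes:\\ A Short Proof of the Lévy-Itô Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noise reinforced Lévy process is the continuous-time counterpart of a random walk which, with probability $p$ at each step, repeats one of its earlier steps. Rosales-Ortiz proved that such a process has rcll paths and a Lévy-Itô decomposition, with a noise reinforced Poisson point process as jump measure. We give a short proof based on one observation: for each $k$, the jumps that are being made for the $k$-th time are those of an ordinary Lévy process. That process runs at a speed of order $k^{-1/p}$. For admissible $p$ the series over $k$ therefore converges absolutely and locally uniformly, and the reinforced decomposition is the sum of the classical ones. The same device proves the joint convergence, in the Skorokhod topology, of the skeleton of a Lévy process and its reinforced version, and extends it from $p<1/2$ to every admissible $p$.
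\end{abstract}

\section{Introduction}

By the Lévy-Itô theorem \cite[Chapter 4]{Sato}, the jumps of a Lévy process $\xi$ with triplet $(a,q^2,\Lambda)$ form a Poisson measure of intensity $\dd t\otimes\Lambda$. One recovers $\xi$ by adding the large jumps, the compensated small jumps and an independent Brownian motion with drift.

This note concerns the version of that theorem for processes with memory. Cut $\xi$ into its increments over intervals of length $1/n$ and read them in order. With probability $1-p$ keep the current increment, and otherwise replace it by a uniformly chosen step among those already made. Bertoin \cite{BertoinNRLP} showed that the resulting walk converges in finite-dimensional distributions as $n\to\infty$ when $p$ is \emph{admissible}, meaning that $p\beta<1$ for the Blumenthal-Getoor index $\beta$ of $\xi$. The limit $\hx$ is the \emph{noise reinforced Lévy process} (NRLP).

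The main theorem of Rosales-Ortiz \cite{RO} is the reinforced Lévy-Itô decomposition, stated there in three parts as Theorems 3.1, 4.1 and 5.1.\footnote{Statements and numbers quoted from \cite{RO} are those of the arXiv version of October 2022.} The process $\hx$ has a right-continuous modification with left limits (rcll), its jump measure is a \emph{noise reinforced Poisson point process} (NRPPP), and
\[
\hx_t=at+q\hat B_t+\hx^{(2)}_t+\hx^{(3)}_t,\qquad t\ge0 .
\]
Here $\hat B$ is a noise reinforced Brownian motion, $\hx^{(2)}$ is the sum of the large jumps and $\hx^{(3)}$ is the compensated sum of the small ones. The proof in \cite{RO}, the only one we know of, starts from Bertoin's $L^r$ theory of compensated Yule-Simon series on $[0,1]$ and extends the process to $\R_+$ by consistency. It obtains regularity by showing that $t^{-p}\hx^{(3)}_t$ is a martingale. It then identifies the jump measure through exponential formulas and a characterisation of NRPPPs, and constructs the process a second time from that measure.

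We replace these steps by a rearrangement. Each jump of $\hx$ is first made at some time $u$ and recurs at times $u\tau_2<u\tau_3<\cdots$, where the factors $\tau_k$ are independent of $u$. The constructions in \cite{BertoinNRLP,RO} group each jump with its own repetitions. We group instead the $k$-th occurrences of all the jumps. Multiplying the points of a homogeneous Poisson process by i.i.d.\ factors gives another homogeneous Poisson process, so the $k$-th occurrences are the jumps of an ordinary Lévy process $L^k$, which we call the $k$-th \emph{layer}. This leads to
\begin{equation}\label{eq:idea}
\hx=\sum_{k\ge1}L^k,\qquad (L^k_t)_{t\ge0}\overset{\text{law}}{=}(\xi_{c_kt})_{t\ge0},\qquad \sum_{k\ge1}c_k=1,\qquad c_k=O(k^{-1/p}).
\end{equation}
The layers are dependent, but we only need the triangle inequality. Admissibility provides an $r<1/p$ such that $\xi$ moves by $O(t^{1/r})$ in a short time $t$. The $k$-th layer then has size $O(k^{-1/(pr)})$, which is summable. Existence, regularity and the decomposition all follow by summing the classical statements over $k$.

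The second main result of \cite{RO}, Theorem 5.4, states that for $p<1/2$ the skeleton of $\xi$ and its reinforced version converge jointly in the product of two Skorokhod spaces. Its proof applies the criteria of Aldous and Rebolledo to a square-integrable martingale, which is the source of the restriction on $p$ \cite[Remark 5.15]{RO}, and uses a propagation of chaos result from \cite{BertoinNRLP}. The reinforced walk also splits into layers, each an ordinary random walk run with an independent clock. From this we obtain the convergence for all admissible $p$, and in the stronger topology of $D(\R_+,\R^2)$.

Several ingredients come from earlier work. Poisson families of repeated jumps are due to Bertoin \cite{BertoinNRLP}; their version on $\R_+$ and the coupling of $\xi$ with $\hx$ by thinning are due to Rosales-Ortiz \cite{RO}. Kopp and Molchanov \cite[Section 4]{KM} study sums of i.i.d.\ paths dilated in time by Poisson points, and note that paths with a single jump give Lévy processes. The closest precedent we know for \eqref{eq:idea} is \cite[Section 4]{BertoinCounter}, where the steps of a walk are sorted, at a fixed time, by their total number of occurrences. Sorting by the rank of each occurrence is what turns the pieces into Lévy processes. In the discrete part we use Simon's recursion \cite{Simon} and the embedding of urns into branching processes \cite{AK}, which was applied to reinforced walks in \cite{BertoinUniv}. For other limit theorems on these walks, see \cite{BRO,Businger,HuDong}. No result on reinforced processes is assumed in our proofs.

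\smallskip\noindent\textit{Plan of the paper:} Section \ref{sec:prelim} contains the definitions and two elementary estimates. Section \ref{sec:series} builds the layers and proves regularity, and Section \ref{sec:LI} completes the proof of the decomposition. Section \ref{sec:skeleton} treats the skeletons.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\in(0,1)$ is fixed, $\|f\|_t:=\sup_{s\le t}|f(s)|$, and $C$ denotes a finite constant that may change from line to line.

\subsection{Repetition times}

Let $\tau=(\tau_k)_{k\ge1}$ be such that $\tau_1=1$ and the variables $\log(\tau_{k+1}/\tau_k)$ are independent and exponential with parameters $pk$. Thus the $\log\tau_k$ are the birth times in a Yule process of rate $p$. If $U$ is uniform on $[0,1]$ and independent of $\tau$, then
\[
Y(t):=\#\{k\ge1:U\tau_k\le t\},\qquad t\in[0,1],
\]
is the \emph{Yule-Simon process} with parameter $1/p$. Note that $\{Y(t)\ge1\}=\{U\le t\}$. Set
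\[
c_0:=p,\qquad c_k:=(1-p)\,\E[1/\tau_k]\quad(k\ge1).
\]

\begin{lemma}\label{lem:c}
For $k\ge1$ we have $(1+pk)c_{k+1}=pk\,c_k$. Moreover $c_k=O(k^{-1/p})$ and $\sum_{k\ge1}c_k=1$.
\end{lemma}

\begin{proof}
The recursion holds because $\E[\tau_k/\tau_{k+1}]=pk/(1+pk)$. It gives $\log(c_k/c_{k+1})=1/(pk)+O(k^{-2})$, whence the order of $c_k$. It can also be written $(1-p)c_{k+1}=pkc_k-p(k+1)c_{k+1}$. Since $kc_k\to0$ and $c_1=1-p$, summing yields $\sum_{k\ge2}c_k=p$.
\end{proof}

\subsection{Lévy processes and their reinforced versions}

Let $\xi$ be a real Lévy process with triplet $(a,q^2,\Lambda)$, so that $\E[e^{\ii\lambda\xi_t}]=e^{t\Psi(\lambda)}$ with
\[
\Psi(\lambda)=\ii a\lambda-\frac{q^2}{2}\lambda^2+\int_\R\big(e^{\ii\lambda x}-1-\ii\lambda x\ind{|x|<1}\big)\Lambda(\dd x).
\]
Its Blumenthal-Getoor index is $\beta:=\inf\{b>0:\int_{|x|<1}|x|^b\Lambda(\dd x)<\infty\}$ if $q=0$, and $\beta:=2$ otherwise. We always assume $p\beta<1$. We can then fix $r\in(1,2]$ such that
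\[
pr<1,\qquad I:=\int_{|x|<1}|x|^r\Lambda(\dd x)<\infty,\qquad r=2\ \text{ if }q\ne0 .
\]
Indeed, take $r=2$ if $p<1/2$, and any $r\in(\beta\vee1,1/p)$ otherwise. Lemma \ref{lem:c} and the inequality $|e^{\ii y}-1-\ii y|\le2|y|^r$ give, respectively,
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{k\ge1}c_k^{1/r}<\infty\qquad\text{and}\qquad|\Psi(\lambda)|\le C(1+|\lambda|^r).
\end{equation}
The next two definitions are those of \cite[Proposition 2.2 and Definition 4.5]{RO}.

\begin{definition}\label{def:NRLP}
A process $(\hx_t)_{t\ge0}$ is a NRLP with characteristics $(a,q^2,\Lambda,p)$ if, for all $T>0$, $t_1,\dots,t_d\in[0,T]$ and $\lambda_1,\dots,\lambda_d\in\R$,
\[
\E\exp\Big\{\ii\sum_j\lambda_j\hx_{t_j}\Big\}=\exp\Big\{(1-p)T\,\E\,\Psi\Big(\sum_j\lambda_jY(t_j/T)\Big)\Big\}.
\]
The triplet $(0,1,0)$, with $p<1/2$, gives the noise reinforced Brownian motion. The triplet $(0,0,c\delta_1)$ gives the noise reinforced Poisson process of rate $c$.
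\end{definition}

\begin{definition}\label{def:NRPPP}
A NRPPP with characteristic measure $\Lambda$ and parameter $p$ is a random measure distributed as
\[
\sum_i\sum_{k\ge1}\delta_{(u_i\tau^{(i)}_k,\,x_i)},
\]
where the $(u_i,\tau^{(i)},x_i)$, $u_i>0$, are the atoms of a Poisson measure of intensity $(1-p)\,\dd u\otimes\mathrm{Law}(\tau)\otimes\Lambda$.
\end{definition}

We need one estimate on the ordinary Lévy process $\xi$. It is of a classical kind, in the spirit of \cite{BG}.

\begin{lemma}\label{lem:max}
For all $t>0$:
\begin{enumerate}
\item[\emph{(i)}] if $a=0$ and $\Lambda$ is carried by $(-1,1)$, then $\E\|\xi\|_t\le2\big(|q|+\sqrt I+I\big)t^{1/r}$;
\item[\emph{(ii)}] in general, $\E[1\wedge\|\xi\|_t]\le Ct^{1/r}$, with $C$ independent of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $h=t^{1/r}$. By Doob's $L^2$ inequality, the Brownian part contributes at most $2|q|\sqrt t=2|q|h$, and the compensated jumps with $|x|<h$ contribute at most
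\[
2\Big(t\int_{|x|<h}x^2\Lambda(\dd x)\Big)^{1/2}\le2(th^{2-r}I)^{1/2}=2\sqrt I\,h .
\]
The other jumps and their compensator contribute at most $2t\int_{|x|\ge h}|x|\Lambda(\dd x)\le2th^{1-r}I=2Ih$.

(ii) We may assume $t\le1$, so that $t\le t^{1/r}$. The drift adds $|a|t$ to the bound in (i), and a jump with $|x|\ge1$ occurs by time $t$ with probability at most $t\Lambda(|x|\ge1)$.
\end{proof}

\section{Series representation and regularity of paths}\label{sec:series}

This section makes \eqref{eq:idea} precise. An extra layer $L^0$ collects the part of $\xi$ that the reinforcement discards, so that we also obtain the joint law of \cite[Proposition 5.3]{RO}.

\begin{theorem}\label{thm:series}
There are rcll Lévy processes $L^0,L^1,\dots$ on one probability space such that:
\begin{enumerate}
\item[\emph{(i)}] $L^k$ has exponent $c_k\Psi$, and a.s.\ no two of the $L^k$ jump at the same time;
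\item[\emph{(ii)}] a.s., $\sum_k\|L^k\|_t<\infty$ for all $t$;
\item[\emph{(iii)}] the processes $\xi:=L^0+L^1$ and $\hx:=\sum_{k\ge1}L^k$ satisfy, for $t_1,\dots,t_d\in[0,T]$ and real $\gamma_j,\lambda_j$,
\begin{multline}\label{eq:joint}
\E\exp\Big\{\ii\sum_j\big(\gamma_j\xi_{t_j}+\lambda_j\hx_{t_j}\big)\Big\}
=\exp\Big\{pT\,\E\,\Psi\Big(\sum_j\gamma_j\ind{U\le t_j/T}\Big)\\
+(1-p)T\,\E\,\Psi\Big(\sum_j\big(\gamma_j\ind{U\le t_j/T}+\lambda_jY(t_j/T)\big)\Big)\Big\}.
\end{multline}
\end{enumerate}
In particular, $\xi$ is a Lévy process with exponent $\Psi$ and $\hx$ is an rcll NRLP with characteristics $(a,q^2,\Lambda,p)$. Every NRLP has an rcll modification.
\end{theorem}

\noindent$\circ$ \textit{Construction of the layers.} Let $\pi$ be the law of the sequence $\theta=(\theta_k)_{k\ge0}$ equal to
\[
(1,\infty,\infty,\dots)\ \text{ with probability }p,\qquad(\infty,\tau_1,\tau_2,\dots)\ \text{ with probability }1-p .
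\]
Equip $F:=(0,\infty)\times(0,\infty]^{\{0,1,\dots\}}$ with the measure $m:=\dd u\otimes\pi$, and set $\sigma_k(u,\theta):=u\theta_k$. A piece of noise arriving at time $u$ is either discarded, at time $\sigma_0=u$, or used at the times $u=\sigma_1<\sigma_2<\cdots$. The key identity is
\begin{equation}\label{eq:key}
m(\sigma_k\le t)=\int\frac{t}{\theta_k}\,\pi(\dd\theta)=c_kt,\qquad k\ge0,\ t\ge0 .
\end{equation}

Let $\mathcal N=\sum_i\delta_{(e_i,x_i)}$ be a Poisson measure on $F\times\R$ of intensity $m\otimes\Lambda$, and let $W$ be an independent Gaussian white noise on $F$ of intensity $m$. For $A\subset F$ with $m(A)<\infty$, put
\begin{equation}\label{eq:Z}
Z(A):=a\,m(A)+qW(A)+\int_{A\times\{|x|\ge1\}}x\,\dd\mathcal N+\int_{A\times\{|x|<1\}}x\,\dd(\mathcal N-m\otimes\Lambda).
\end{equation}
Then $\E e^{\ii\lambda Z(A)}=e^{m(A)\Psi(\lambda)}$, and $Z$ is additive and independent over disjoint sets. Splitting finitely many sets $A_j$ of finite measure into disjoint pieces, we get
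\begin{equation}\label{eq:cf}
\E\exp\Big\{\ii\sum_j\lambda_jZ(A_j)\Big\}=\exp\int_F\Psi\Big(\sum_j\lambda_j\mathbf 1_{A_j}\Big)\dd m .
\end{equation}
The layers are
\[
L^k_t:=Z(\{\sigma_k\le t\}),\qquad k\ge0,\ t\ge0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:series}]
(i) By \eqref{eq:key}, $B^k_t:=W(\{\sigma_k\le t\})$ is a Brownian motion of variance $c_k$, which we take continuous. By \eqref{eq:key} and the mapping theorem for Poisson measures \cite{LP},
\[
\mu_k:=\sum_{i:\,\sigma_k(e_i)<\infty}\delta_{(\sigma_k(e_i),\,x_i)}
\]
is Poisson with intensity $c_k\,\dd t\otimes\Lambda$. So \eqref{eq:Z} with $A=\{\sigma_k\le t\}$ is the classical Lévy-Itô formula built from $B^k$ and $\mu_k$. It defines an rcll Lévy process $L^k$ with exponent $c_k\Psi$ and jump measure $\mu_k$.

The finite times $\sigma_k(e_i)$ of any one atom are distinct. By \eqref{eq:key}, each set $\{(e,e'):\sigma_k(e)=\sigma_l(e')<\infty\}$ is $m\otimes m$-null. Since pairs of distinct atoms of $\mathcal N$ have intensity $(m\otimes\Lambda)^{\otimes2}$, a.s.\ no two atoms share a finite time. Hence no two layers jump together.

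(ii) The layer $L^k$ has the law of a Lévy process with exponent $\Psi$ run at speed $c_k$. By Lemma \ref{lem:max}(ii),
\[
\E\sum_{k\ge1}1\wedge\|L^k\|_t\le C\sum_{k\ge1}(c_kt)^{1/r}=C\kappa t^{1/r}<\infty .
\]
Thus $\sum_k\|L^k\|_t<\infty$ a.s., and $\hx$ is rcll as a locally uniform limit of rcll functions.

(iii) Replace $\hx$ by $L^1+\dots+L^K$ on the left of \eqref{eq:joint}. By \eqref{eq:cf}, the result is $\exp\int\Psi(g_K)\,\dd m$, where
\[
g_K:=\sum_j\Big(\gamma_j\ind{u\le t_j}+\lambda_j\sum_{k=1}^K\ind{\sigma_k\le t_j}\Big).
\]
The function $G:=\sum_{k\ge1}\ind{\sigma_k\le T}$ has $L^r(m)$-norm at most $\kappa T^{1/r}$, by \eqref{eq:key} and Minkowski's inequality. By \eqref{eq:kappa}, $|\Psi(g_K)|\le C(1+G^r)\ind{u\le T}$, so we may let $K\to\infty$ by dominated convergence. Substituting $u=TU$ and separating the two cases in the definition of $\pi$ gives \eqref{eq:joint}.

Finally, let $X$ be any NRLP with the same characteristics. On every countable set of times it has the same law as $\hx$. Hence a.s.\ its restriction to the rationals is locally bounded and makes locally finitely many upcrossings of each rational interval. Its right limits $\tilde X_t$ along the rationals therefore form an rcll process. Using the set of times $\mathbb Q_+\cup\{t\}$, we see that $\tilde X_t=X_t$ a.s.\ for each $t$.
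\end{proof}

\section{The Lévy-Itô decomposition}\label{sec:LI}

Let $\hx$ be an rcll NRLP with characteristics $(a,q^2,\Lambda,p)$, and let $\hat\mu:=\sum_{s:\,\Delta\hx_s\ne0}\delta_{(s,\Delta\hx_s)}$ be its jump measure. For $\varepsilon\in(0,1]$ put $I_\varepsilon:=\int_{|x|<\varepsilon}|x|^r\Lambda(\dd x)$, which tends to $0$ with $\varepsilon$, and
\[
\hx^{(2)}_t:=\int_{[0,t]\times\{|x|\ge1\}}x\,\dd\hat\mu,\qquad
\hx^{(3,\varepsilon)}_t:=\int_{[0,t]\times\{\varepsilon\le|x|<1\}}x\,\dd\hat\mu-t\int_{\varepsilon\le|x|<1}x\,\Lambda(\dd x).
\]
Together with the last assertion of Theorem \ref{thm:series}, the next statement contains Theorems 3.1, 4.1 and 5.1 of \cite{RO}.

\begin{theorem}[Reinforced Lévy-Itô decomposition]\label{thm:LI}
\leavevmode
\begin{enumerate}
\item[\emph{(i)}] The measure $\hat\mu$ is a NRPPP with characteristic measure $\Lambda$ and parameter $p$.
\item[\emph{(ii)}] There is an rcll process $\hx^{(3)}$, the compensated sum of the small jumps, such that
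\begin{equation}\label{eq:small}
\E\big\|\hx^{(3)}-\hx^{(3,\varepsilon)}\big\|_t\le2\kappa\big(\sqrt{I_\varepsilon}+I_\varepsilon\big)t^{1/r},\qquad t>0,\ \varepsilon\in(0,1].
\end{equation}
The processes $\hx^{(2)}$, $\hx^{(3)}$ and $\hx^{(3)}-\hx^{(3,\varepsilon)}$ are NRLPs with characteristics $(0,0,\mathbf 1_H\Lambda,p)$, where $H$ is respectively $\{|x|\ge1\}$, $\{|x|<1\}$ and $\{|x|<\varepsilon\}$. The first two are independent.
\item[\emph{(iii)}] Almost surely,
\[
\hx_t=at+q\hat B_t+\hx^{(2)}_t+\hx^{(3)}_t\qquad\text{for all }t\ge0,
\]
where $\hat B$ is a continuous noise reinforced Brownian motion independent of $\hat\mu$. This term is absent if $q=0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:LI}}

Every object in the statement is a measurable functional of the path of $\hx$. Indeed, \eqref{eq:small} makes $\hx^{(3)}$ the a.s.\ locally uniform limit of $\hx^{(3,\varepsilon)}$ along a deterministic sequence, and $q\hat B$ is obtained by subtraction. The statement thus depends only on the law of $\hx$, and we may take $\hx=\sum_{k\ge1}L^k$ as constructed in Section \ref{sec:series}.

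By uniform convergence, $\Delta\hx_s=\sum_{k\ge1}\Delta L^k_s$ for all $s$, and by Theorem \ref{thm:series}(i) at most one term is nonzero. Hence
\begin{equation}\label{eq:mu}
\hat\mu=\sum_{k\ge1}\mu_k=\sum_{i:\,\sigma_1(e_i)<\infty}\ \sum_{k\ge1}\delta_{(\sigma_k(e_i),\,x_i)} .
\end{equation}
This is exactly the measure of Definition \ref{def:NRPPP}, which proves (i).

For a Borel set $H\subset\R$, apply the construction of Section \ref{sec:series} to the triplet $(0,0,\mathbf 1_H\Lambda)$ and the restriction of $\mathcal N$ to $F\times H$, with the same $r$. Call $\hat J^H$ the resulting NRLP. These processes are additive and independent over disjoint sets $H$, because their layers are. If $\Lambda(H)<\infty$, then \eqref{eq:mu} and $\sum_{k\ge1}c_k=1$ show that $\hat\mu([0,t]\times H)$ has finite mean $t\Lambda(H)$, and that
\[
\hat J^H_t=\sum_{k\ge1}\Big(\int_{[0,t]\times H}x\,\dd\mu_k-c_kt\int_{H\cap(-1,1)}x\,\dd\Lambda\Big)
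=\int_{[0,t]\times H}x\,\dd\hat\mu-t\int_{H\cap(-1,1)}x\,\dd\Lambda .
\]
So $\hx^{(2)}=\hat J^{\{|x|\ge1\}}$ and $\hx^{(3,\varepsilon)}=\hat J^{\{\varepsilon\le|x|<1\}}$. Set $\hx^{(3)}:=\hat J^{\{|x|<1\}}$. Then $\hx^{(3)}-\hx^{(3,\varepsilon)}=\hat J^{\{|x|<\varepsilon\}}$. By Lemma \ref{lem:max}(i), the norm $\|\cdot\|_t$ of the $k$-th layer of this process has mean at most $2(\sqrt{I_\varepsilon}+I_\varepsilon)(c_kt)^{1/r}$. Summing over $k$ gives \eqref{eq:small} and proves (ii).

If $q\ne0$, then $p<1/2$ and the construction also applies to the triplet $(0,1,0)$ and the noise $W$. It gives a noise reinforced Brownian motion $\hat B:=\sum_{k\ge1}B^k$, which is continuous by uniform convergence and independent of $\mathcal N$. Summing the decompositions \eqref{eq:Z} of the layers over $k\ge1$ gives (iii). \qed

\medskip
For fixed $t$, the variables $\hx^{(3,\varepsilon)}_t$ have independent centred increments as $\varepsilon$ decreases. They form a martingale converging in $L^1$, so they also converge a.s. Thus $\hx^{(3)}$ is the space-compensated integral of \cite{RO}.

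\subsection{Two complements}

The following properties accompany the decomposition in \cite{RO}. They are not used elsewhere in this note.

\begin{proposition}
\emph{(i)} If $\Lambda(H)<\infty$, then $t\mapsto\hat\mu([0,t]\times H)$ is a noise reinforced Poisson process of rate $\Lambda(H)$, and disjoint sets give independent processes.
\emph{(ii)} The process $\hx^{(3)}$ is a purely discontinuous semimartingale.
\end{proposition}

\begin{proof}
We work again with the process of Section \ref{sec:series}.

(i) Keep the atoms of $\mathcal N$ with $x_i\in H$ and replace each $x_i$ by $1$. By \eqref{eq:mu}, the process in question is the NRLP with triplet $(0,0,\Lambda(H)\delta_1)$ built from these atoms.

(ii) Write $X=\hx^{(3)}$, $X^\varepsilon=\hx^{(3,\varepsilon)}$ and $b=\int_{\varepsilon\le|x|<1}x\,\dd\Lambda$. Let $\mathcal F_s$ record, for each atom of $\mathcal N$ with $u\le s$, its size $x$ and those of its times $\sigma_k$ that are at most $s$. From time $s$ to time $t>s$, the conditional mean number of occurrences of a jump already made is multiplied by $(t/s)^p$, by the Markov property of the Yule process. Atoms with $u>s$ are independent of $\mathcal F_s$. This gives the martingale identity of \cite[Proposition 3.2]{RO}:
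\[
\E[X^\varepsilon_t\mid\mathcal F_s]=(t/s)^p(X^\varepsilon_s+bs)+(1-p)b\int_s^t(t/u)^p\,\dd u-bt=(t/s)^pX^\varepsilon_s .
\]
Hence $M^\varepsilon_t:=X^\varepsilon_t-p\int_0^tX^\varepsilon_v\,\dd v/v$ is a martingale of finite variation. Define $M$ from $X$ in the same way. By \eqref{eq:small}, the integrals converge absolutely and $\E\|M-M^\varepsilon\|_t\to0$. So $M$ is a martingale and $X$ is a semimartingale. The continuous martingale part $M^c$ of $M$ is also that of $M-M^\varepsilon$. Davis's inequality gives $\E\langle M^c\rangle_t^{1/2}\le\E[M-M^\varepsilon]_t^{1/2}\le C\,\E\|M-M^\varepsilon\|_t\to0$, so $M^c=0$.
\end{proof}

\section{Joint convergence of the skeletons}\label{sec:skeleton}

Let $\xi$ be a Lévy process with exponent $\Psi$, and put $X^{(n)}_j:=\xi_{j/n}-\xi_{(j-1)/n}$. Independently of $\xi$, draw \emph{labels} $w_1,w_2,\dots$ as follows. Set $w_1=1$. For $i\ge2$, independently of the past, set $w_i=i$ with probability $1-p$, and otherwise copy the label of a uniform index in $\{1,\dots,i-1\}$. The index $j$ is an \emph{innovation} if $w_j=j$. The skeleton and its reinforced version are
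\[
S^{(n)}_i:=X^{(n)}_1+\dots+X^{(n)}_i,\qquad\hat S^{(n)}_i:=X^{(n)}_{w_1}+\dots+X^{(n)}_{w_i}.
\]
We give $D(\R_+,\R^d)$ the Skorokhod $J_1$ topology.

\begin{theorem}\label{thm:skeleton}
For every admissible $p$, the pair $\big(S^{(n)}_{\lfloor n\cdot\rfloor},\hat S^{(n)}_{\lfloor n\cdot\rfloor}\big)$ converges in law in $D(\R_+,\R^2)$, as $n\to\infty$, to the pair $(\xi,\hx)$ with law \eqref{eq:joint}.
\end{theorem}

We first split the walks into layers and count the steps in each. We then pass to the limit layer by layer.

\subsection{The layers of a reinforced random walk}

If $j$ is an innovation, let $R_{j,1}<R_{j,2}<\cdots$ be the indices carrying the label $j$, and set $R_{j,0}=\infty$. Otherwise set $R_{j,0}=j$ and $R_{j,k}=\infty$ for $k\ge1$. For $k\ge0$ define
\[
\nu_k(y):=\#\{j:R_{j,k}\le y\},\qquad L^{n,k}_t:=\sum_jX^{(n)}_j\ind{R_{j,k}\le nt}.
\]
Then
\begin{equation}\label{eq:discrete}
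S^{(n)}_{\lfloor nt\rfloor}=L^{n,0}_t+L^{n,1}_t,\qquad\hat S^{(n)}_{\lfloor nt\rfloor}=\sum_{k\ge1}L^{n,k}_t .
\end{equation}
A layer uses each $X^{(n)}_j$ at most once, in an order determined by the labels. Given the labels, its steps are therefore i.i.d., and
\begin{equation}\label{eq:clock}
\big(L^{n,k}_t\big)_{t\ge0}\overset{\text{law}}{=}\big(\xi_{\nu_k(nt)/n}\big)_{t\ge0}.
\end{equation}
The next two lemmas take the place of \eqref{eq:key}.

\begin{lemma}\label{lem:mean}
For $k\ge1$ and $y\ge0$, we have $\E\,\nu_k(y)\le c_ky/(1-p)$.
\end{lemma}

\begin{proof}
It suffices to treat integers $y=i$, and we use induction on $i$. The cases $i=0$ and $k=1$ are clear, and $\nu_{k+1}(i+1)=0$ if $k>i$. Let $1\le k\le i$. The count $\nu_{k+1}$ increases at time $i+1$ exactly when we copy one of the $k(\nu_k(i)-\nu_{k+1}(i))$ indices whose label has appeared $k$ times so far. By the induction hypothesis and Lemma \ref{lem:c},
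\[
\E\,\nu_{k+1}(i+1)=\Big(1-\frac{pk}{i}\Big)\E\,\nu_{k+1}(i)+\frac{pk}{i}\,\E\,\nu_k(i)
\le\frac{(i-pk)c_{k+1}+pkc_k}{1-p}=\frac{(i+1)c_{k+1}}{1-p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lln}
Let $A\subset\{0,1,\dots\}$ be finite and nonempty, and let $t_k\in\R_+$ for $k\in A$. Then, in probability,
\begin{equation}\label{eq:lln}
\frac1n\#\{j:R_{j,k}\le nt_k\text{ for all }k\in A\}\longrightarrow m(\sigma_k\le t_k\text{ for all }k\in A).
\end{equation}
\end{lemma}

\begin{proof}
For $A=\{0\}$ this is the law of large numbers for Bernoulli variables. If $A$ contains $0$ and another element, both sides vanish. Assume then that $0\notin A$.

Consider a population started from one individual, in which everyone gives birth at rate $p$ to a child of the same type, and at rate $1-p$ to a child of a new type. Number the individuals in order of birth, and label each by the number of the founder of its type. The parent of each newborn is uniform among those present, so these labels have the law of $(w_i)$. The population size $\Pi(s)$ is a Yule process of rate $1$. Hence $e^{-s}\Pi(s)$ converges a.s.\ to a limit in $(0,\infty)$ \cite[Chapter III]{AN}.

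Let $b_\ell$ be the time at which the $\ell$-th type appears, so that $j_\ell:=\Pi(b_\ell)$ is the $\ell$-th innovation. Almost surely $b_\ell\to\infty$, and $\ell/j_\ell\to1-p$ by the law of large numbers. From their appearance onwards, the types grow as independent Yule processes of rate $p$. So the $k$-th member of the $\ell$-th type is born at time $b_\ell+\log\tau^{(\ell)}_k$, where the $\tau^{(\ell)}$ are i.i.d.\ copies of $\tau$. Consequently, a.s.\ as $\ell\to\infty$,
\[
R_{j_\ell,k}=\Pi\big(b_\ell+\log\tau^{(\ell)}_k\big)\sim\Pi(b_\ell)\,\tau^{(\ell)}_k\sim\frac{\ell\,\tau^{(\ell)}_k}{1-p}.
\]
Put $V_\ell:=(1-p)\min_{k\in A}t_k/\tau^{(\ell)}_k$ and $Q(y):=\sum_{\ell\ge1}\ind{\ell\le yV_\ell}$, and fix $\delta\in(0,1)$. By the last display, the cardinality in \eqref{eq:lln} lies between $Q((1-\delta)n)$ and $Q((1+\delta)n)$, up to an a.s.\ finite error that does not depend on $n$. Now $Q(y)$ is a sum of independent indicators, with mean $\E\lfloor yV_1\rfloor$ and variance at most that mean. Therefore $Q(y)/y\to\E V_1$ in probability. Since $\E V_1$ is the right side of \eqref{eq:lln} and $\delta$ is arbitrary, the lemma follows.
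\end{proof}

\subsection{Proof of Theorem \ref{thm:skeleton}}

We use three standard facts about $D(\R_+,\R^d)$, from \cite[Theorem 3.1, Theorem 4.1 and Section 2]{Whitt}.
\begin{enumerate}
\item[(a)] Let $\rho_n$ be nondecreasing rcll functions with $\rho_n(0)=0$, converging locally uniformly to $t\mapsto ct$ for some $c>0$. Then $f\circ\rho_n\to f(c\,\cdot)$ for every rcll function $f$.
\item[(b)] If $f_n\to f$ and $g_n\to g$, and $f,g$ have no common discontinuity, then $f_n+g_n\to f+g$.
\item[(c)] The topology is given by a metric satisfying $\mathrm{dist}(f,g)\le\int_0^\infty e^{-t}(1\wedge\|f-g\|_t)\,\dd t$.
\end{enumerate}

\noindent\textbf{\textit{Step 1:}} \textit{finite-dimensional distributions of finitely many layers.} Fix $K\ge1$, times $t_1,\dots,t_d$ and reals $\lambda_{k,l}$ for $0\le k\le K$, $1\le l\le d$. Set $\Phi(s_0,\dots,s_K):=\Psi\big(\sum_{k,l}\lambda_{k,l}\ind{s_k\le t_l}\big)$. Since the $X^{(n)}_j$ are i.i.d.\ and independent of the labels,
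\[
\E\Big[\exp\Big\{\ii\sum_{k,l}\lambda_{k,l}L^{n,k}_{t_l}\Big\}\,\Big|\,(w_i)\Big]=\exp\Big\{\frac1n\sum_j\Phi\Big(\frac{R_{j,0}}n,\dots,\frac{R_{j,K}}n\Big)\Big\}.
\]
Any function of finitely many indicators is a polynomial in them, and for $\Phi$ the constant term is $\Psi(0)=0$. So Lemma \ref{lem:lln} applies to each monomial, and the right side converges in probability to $\exp\int\Phi(\sigma_0,\dots,\sigma_K)\,\dd m$. Its modulus is at most $1$, so its expectation converges too. By \eqref{eq:cf}, the finite-dimensional distributions of $(L^{n,k})_{k\le K}$ converge to those of $(L^k)_{k\le K}$.

\medskip\noindent\textbf{\textit{Step 2:}} \textit{functional convergence of finitely many layers.} By Lemma \ref{lem:lln} and monotonicity, $\nu_k(nt)/n\to c_kt$ locally uniformly in $t$, in probability. By \eqref{eq:clock} and (a), each sequence $(L^{n,k})_{n\ge1}$ converges in law in $D(\R_+,\R)$, and so is tight. With Step 1, this shows that $(L^{n,k})_{k\le K}$ converges in law to $(L^k)_{k\le K}$ in the product space $D(\R_+,\R)^{K+1}$. By Theorem \ref{thm:series}(i), no two of the $\R^2$-valued paths $(L^0,0)$, $(L^1,L^1)$, $(0,L^2),\dots,(0,L^K)$ have a common discontinuity. So (b) and the continuous mapping theorem give
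\begin{equation}\label{eq:truncated}
\Big(L^{n,0}+L^{n,1},\ \sum_{k=1}^KL^{n,k}\Big)\longrightarrow\Big(L^0+L^1,\ \sum_{k=1}^KL^k\Big)\qquad\text{in law in }D(\R_+,\R^2).
\end{equation}

\noindent\textbf{\textit{Step 3:}} \textit{the remaining layers.} Apply \eqref{eq:clock} and Lemma \ref{lem:max}(ii) conditionally on the labels, then Jensen's inequality and Lemma \ref{lem:mean}. For all $n$ and $t$,
\[
\E\Big[1\wedge\Big\|\sum_{k>K}L^{n,k}\Big\|_t\Big]\le C\sum_{k>K}\E\Big[\Big(\frac{\nu_k(nt)}n\Big)^{1/r}\Big]\le C\Big(\frac t{1-p}\Big)^{1/r}\sum_{k>K}c_k^{1/r}.
\]
By \eqref{eq:kappa} and (c), the expected distance between the pair \eqref{eq:discrete} and the left side of \eqref{eq:truncated} tends to $0$ as $K\to\infty$, uniformly in $n$. By Theorem \ref{thm:series}(ii), the right side of \eqref{eq:truncated} tends a.s.\ to the pair $(\xi,\hx)$ of that theorem. Testing against a bounded Lipschitz function, and letting first $n\to\infty$ and then $K\to\infty$, completes the proof. \qed

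\end{document}
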